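\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Universality of scattering matrices]{Universality of scattering matrices for Schr\"odinger operators with critically decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
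We determine which operators are fixed-energy scattering matrices of Schr\"odinger operators on $\re^d$, $d\geq2$, at the critical decay rate of the potential. Unitarity and reciprocity are the only restrictions: every operator on $L^2(S^{d-1})$ with these two properties is the scattering matrix, at any given energy, of a smooth real potential $V(x)=o(|x|^{-1})$. The ordinary wave operators exist and are complete, and the scattering matrix is strongly continuous in the energy. We also construct a single potential whose scattering matrices realize every unitary operator up to unitary equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, and let
\[
H=H_0+V(x),\qquad H_0=-\tfrac12\triangle,\qquad\text{on }\mathcal H=L^2(\re^d),
\]
where $V$ is a real potential. If $V$ is short-range, the scattering matrix $S(\la)$ is a compact perturbation of the identity on $\hh=L^2(S^{d-1})$. At the critical decay rate this is no longer true. For potentials satisfying
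\begin{equation}\label{eq-symbol}
|\pa_x^\alpha V(x)|\leq C_\alpha\jap{x}^{-1-|\alpha|},\qquad \jap{x}=(1+|x|^2)^{1/2},
\end{equation}
the modified scattering matrix is a pseudodifferential operator \cite{Y1,N1}, and it may have dense point spectrum or absolutely continuous spectrum \cite{N1}. Here we keep the critical decay, but we do not ask the derivatives to decay faster than $V$. We describe all the scattering matrices that then occur.

For $\la>0$ we write $k=\sqrt{2\la}$ and
\[
\Phi_0(\la)g(x)=(2\pi)^{-d/2}k^{(d-2)/2}\int_{S^{d-1}}e^{ikx\cdot\omega}g(\omega)\,d\omega,\qquad g\in\hh.
\]
The map $f\mapsto\Phi_0(\cdot)^*f$ gives the spectral representation of $H_0$ on $L^2((0,\infty);\hh)$.

\begin{defn}
A potential $V\in C^\infty(\re^d;\re)$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] $\pa_x^\alpha V(x)=o(|x|^{-1})$ as $|x|\to\infty$, for every $\alpha$.
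\item[(A2)] The wave operators $W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist, and both have range $E_{(0,\infty)}(H)\mathcal H$.
\item[(A3)] In the spectral representation of $H_0$, the operator $W_+^*W_-$ is given by a strongly continuous family of unitary operators $S_V(\la)$, $\la>0$.
\end{enumerate}
\end{defn}

No modifiers appear in (A2), so there is no ambiguity of phases. By (A3), $S_V(\la)$ is well defined at every energy. We set
\[
Jg(\omega)=\overline{g(-\omega)},\qquad Z^t=JZ^*J\quad\text{for } Z\in\mathcal B(\hh),
\]
and we call $Z$ \emph{reciprocal} if $Z^t=Z$. Complex conjugation interchanges $W_+$ and $W_-$, and $\Phi_0^*\bar f=J\Phi_0^*f$. Hence every scattering matrix is reciprocal. Our first result is the converse.

\begin{thm}\label{thm-main}
Let $\Lambda\subset(0,\infty)$ be a nonempty set without accumulation points in $(0,\infty)$. For each $\la\in\Lambda$, let $U_\la$ be a reciprocal unitary operator on $\hh$. Then there is an admissible potential $V$ such that
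\[
S_V(\la)=U_\la\quad\text{for all }\la\in\Lambda.
\]
Moreover, given $V_1\in C_0^\infty(\re^d;\re)$ and $\e>0$, we can choose $V$ so that $V=V_1$ for $|x|\leq1/\e$, and $|V-V_1|\leq\e\jap{x}^{-1}$ on $\re^d$.
\end{thm}

\begin{rem}
Nothing is assumed about the size, the compactness or the kernel of $U_\la-1$. With $U_\la=1$, any given $V_1$ is made invisible at the energy $\la$ by a small and distant perturbation. With $U_\la g(\omega)=g(-\omega)$, an arbitrarily weak potential sends every particle back in the direction it came from.
\end{rem}

\begin{rem}
The decay in (A1) is optimal up to a logarithmic factor. Indeed, $S(\la)-1$ is compact as soon as $|V(x)|\leq C\jap{x}^{-1}(\log(2+|x|))^{-1-\delta}$ with $\delta>0$ (see \cite{Ho}, \S14.6). The theorem is also false in the class \eqref{eq-symbol}, where the kernel of $S(\la)$ is smooth off the diagonal. Our potentials oscillate on the scale of the wavelength, and our proof gives no explicit rate in (A1).
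\end{rem}

We turn to the spectrum. Every unitary operator on a separable infinite dimensional Hilbert space is unitarily equivalent to a reciprocal one. So Theorem~\ref{thm-main} shows that the spectral measure and the multiplicity function of $S_V(\la)$ are completely arbitrary. In fact, one potential is enough for all of them.

\begin{thm}\label{thm-universal}
Let $0<a<b$. There is an admissible potential $V$ with the following property: every unitary operator on a separable infinite dimensional Hilbert space is unitarily equivalent to $S_V(\la)$ for some $\la\in[a,b]$.
\end{thm}

The spectrum of the long-range scattering matrix was studied by Yafaev \cite{Y1}, who showed that it typically covers the unit circle and raised the question of its structure \cite{Y2}. Nakamura \cite{N1} gave the two kinds of examples mentioned above, and in \cite{N2} he described $S(\la)$ for slower decay. These works concern symbol potentials. Theorem~\ref{thm-universal} answers the question for admissible potentials; it does not classify the spectra within the class \eqref{eq-symbol}.

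The existence of a potential with prescribed scattering data at one energy goes back to Newton \cite{Ne} and Sabatier \cite{Sa}, who treated radial potentials. The result closest to Theorem~\ref{thm-main} is due to Novikov \cite{No}: for $d=2$, unitarity and reciprocity are sufficient if the scattering amplitude is small in $L^2$. See also Grinevich--Novikov \cite{GN}. For $d\geq3$ the problem is formally overdetermined, since the amplitude depends on $2d-2$ variables. For $d=3$, Ramm \cite{Ra} showed that the amplitude for one incident direction can be prescribed approximately. We are not aware of an earlier exact realization of general data when $d\geq3$, or of large data when $d=2$.

Our potential is a sum of weak gratings, supported in widely separated spherical shells. A grating couples a spherical wave resonantly to plane waves. To second order in its strength $c$, it replaces $S$ by $S-c^2(KS+SK^t)$ with an explicit operator $K$. The main point is that $K$ can approximate any skew-adjoint operator on the spherical harmonics of bounded degree. A succession of $c^{-2}$ gratings therefore moves $S$ along a prescribed path of unitary operators. Several ingredients are familiar from other contexts. The gratings are volume holograms in the sense of Kogelnik \cite{Ko}. Choosing each piece of a potential far beyond the previous ones is the method of Pearson \cite{Pe}. The tracking of finite dimensional compressions is used in quantum control \cite{CMSB}.

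In Section~\ref{sec-formula} we derive a formula for the effect of a distant perturbation, and in Section~\ref{sec-grating} we apply it to gratings. Section~\ref{sec-approx} contains the approximation step. Theorems~\ref{thm-main} and \ref{thm-universal} are proved in Section~\ref{sec-limit}. Two estimates for oscillating functions are proved in Appendices~\ref{app-res} and \ref{app-wave}.

Inner products are antilinear in the first variable, and $\hat y=y/|y|$. The map $Z\mapsto Z^t$ is linear and isometric, and it reverses products. We write $\hh_\ell$ for the space of spherical harmonics of degree $\ell$, and $P_L$ for the orthogonal projection onto $\hh_0\oplus\dots\oplus\hh_L$, so that $P_L^t=P_L$. Multiplying real spherical harmonics by $i^\ell$, we obtain an orthonormal basis $\{g_n\}_{n\geq1}$ of $\hh$ with $Jg_n=g_n$. We set
\[
\norm{Z}_*=\sum_{n=1}^\infty2^{-n}\norm{Zg_n}\leq\norm{Z}.
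\]
On the unit ball of $\mathcal B(\hh)$, this norm gives a complete metric for the strong topology.

\section{Perturbation formula for the scattering matrix}\label{sec-formula}

Let $V\in C_0^\infty(\re^d;\re)$. We use the following standard facts (\cite{Ag}; \cite{Y3}, Chapter~6). The potential $V$ is admissible. The limit $\Res_V=(H_0+V-\la-i0)^{-1}$ exists for all $\la>0$ as a map from $L^2_{\mathrm{comp}}$ to $L^2_{\mathrm{loc}}$. With $T_V=V-V\Res_VV$, we have
\begin{equation}\label{eq-S}
S_V=1-2\pi i\,\Phi_0^*T_V\Phi_0,\qquad \Res_V=\Res_0-\Res_0T_V\Res_0.
\end{equation}
The operator $S_V(\la)-1$ is compact and norm continuous in $\la>0$. We set
\[
\Phi_V^-=(1-\Res_0T_V)\Phi_0,\qquad \Phi_V^+=(1-\Res_0^*T_V^*)\Phi_0.
\]

We fix a compact annulus $A\subset\re^d\setminus\{0\}$ centered at the origin, and a compact interval $I\subset(0,\infty)$. For large $R$, let $D_Rf(y)=R^{d/2}f(Ry)$, $y\in A$, and define
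\[
X_V^\pm=R^{-1/2}D_R\Phi_V^\pm:\ \hh\to L^2(A),\qquad
G_V=R^{-1}D_R\Res_VD_R^*:\ L^2(A)\to L^2(A).
\]
For $g\in\hh$ we write $\tilde g(y)=|y|^{-(d-1)/2}g(\hat y)$. The outgoing and incoming spherical waves are
\[
Y_+g=\gamma\,e^{ikR|y|}\,\tilde g,\qquad Y_-g=\overline{Y_+Jg},\qquad
\gamma=(2\pi k)^{-1/2}e^{-i\pi(d-1)/4}.
\]
The operators $Y_\pm:\hh\to L^2(A)$ are bounded uniformly in $R$ and $\la\in I$.

Below, $o(1)$ denotes a term that tends to zero in norm as $R\to\infty$. The convergence is uniform for $\la\in I$, and uniform when the vectors involved range over compact subsets of $\hh$. The set $\{S_V(\la)g\mid\la\in I\}$ is such a subset.

\begin{lem}\label{lem-far}
We have
\begin{gather}
X_V^-g=Y_+S_Vg+Y_-g+o(1),\qquad X_V^+g=Y_+g+Y_-S_V^*g+o(1),\label{eq-X}\\
G_V=G_0+2\pi i\,Y_+(S_V-1)Y_-^*+o(1).\label{eq-G}
\end{gather}
There is $C$, depending only on $A$ and $I$, such that $\norm{X_V^\pm}\leq C$ and $\norm{G_V}\leq C$ for all $\la\in I$ and $R\geq R_0(V,A,I)$.
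\end{lem}

\begin{proof}
The operator $G_0$ is uniformly bounded by \eqref{eq-Agmon} in Appendix~\ref{app-res}. So is $X_0=R^{-1/2}D_R\Phi_0$, because $G_0-G_0^*=2\pi iX_0X_0^*$. The stationary phase method gives $X_0g=Y_+g+Y_-g+o(1)$ for smooth $g$, and hence for all $g$.

The far-field expansion of the free Green function gives, for $f$ supported in a fixed ball,
\[
R^{-1/2}D_R\Res_0f=2\pi i\,Y_+\Phi_0^*f+O(R^{-1})\norm{f}.
\]
Taking complex conjugates, we get
\[
R^{-1/2}D_R\Res_0^*f=-2\pi i\,Y_-\Phi_0^*f+O(R^{-1})\norm{f}.
\]
We insert these in the definitions and use \eqref{eq-S}. This yields \eqref{eq-G} and
\[
X_V^-=X_0+Y_+(S_V-1)+O(R^{-1}),\qquad X_V^+=X_0+Y_-(S_V^*-1)+O(R^{-1})
\]
in operator norm, from which \eqref{eq-X} follows. The bounds are independent of $V$ because $\norm{S_V-1}\leq2$.
\end{proof}

\begin{lem}\label{lem-two}
Let $q$ be real, smooth and supported in $A$, and let $Q(x)=R^{-1}q(x/R)$. If $\norm{G_Vq}<1$, then
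\[
S_{V+Q}=S_V-2\pi i\,(X_V^+)^*q\,(1+G_Vq)^{-1}X_V^-.
\]
\end{lem}

\begin{proof}
Let $T'=Q-Q\Res_{V+Q}Q$. The resolvent identities give
\[
T_{V+Q}=T_V+(1-T_V\Res_0)\,T'\,(1-\Res_0T_V),\qquad T'(1+\Res_VQ)=Q.
\]
By the first identity, $S_{V+Q}=S_V-2\pi i(\Phi_V^+)^*T'\Phi_V^-$. By the second, $T'=R^{-1}D_R^*q(1+G_Vq)^{-1}D_R$.
\end{proof}

\section{Scattering matrix with an oscillating perturbation}\label{sec-grating}

For $e\in S^{d-1}$ and $w\in C_0^\infty(\re^d\setminus\re e)$, we define a bounded operator $K(e,w)$ on $\hh$ by
\begin{equation}\label{eq-K}
\jap{h,K(e,w)g}=\int_0^\infty\!\!\int_{\re^d}\overline{(w\tilde h)(y)}\,(w\tilde g)(y-se)\,dy\,ds.
\end{equation}
A \emph{grating} is a finite family of such pairs $(e_j,w_j)$, with $e_i\neq\pm e_j$ for $i\neq j$. We associate with it the operator $K=\sum_jK(e_j,w_j)$.

Fix $\la_0\in I$, and let $k_0=\sqrt{2\la_0}$ and $\varphi_j(y)=e_j\cdot y-|y|$. The potential of the grating at distance $R$ is
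\[
Q_R(x)=R^{-1}q_R(x/R),\qquad q_R(y)=2k_0\operatorname{Re}\sum_jw_j(y)\,e^{ik_0R\varphi_j(y)}.
\]
We choose the annulus $A$ so that it contains the supports of all $w_j$. For $R\geq1$ we have
\begin{equation}\label{eq-size}
|\pa_x^\alpha Q_R(x)|\leq C_\alpha\jap{x}^{-1},
\end{equation}
with $C_\alpha$ independent of $R$.

\begin{lem}\label{lem-step}
There are $C,c_0>0$, depending only on the grating, $\la_0$ and $I$, with the following property. Let $V\in C_0^\infty(\re^d;\re)$ and $0<c\leq c_0$, and write $S=S_V$, $S^R=S_{V+cQ_R}$.
\begin{enumerate}
\item[(i)] For large $R$, we have $\norm{S^R(\la)-S(\la)}\leq Cc$ for all $\la\in I$.
\item[(ii)] For each $\delta>0$, $\norm{S^R(\la)-S(\la)}_*\to0$ as $R\to\infty$, uniformly for $\la\in I$ with $|\la-\la_0|\geq\delta$.
\item[(iii)] For each $L$ and for large $R$, we have at $\la=\la_0$
\[
\bigl\|P_L\bigl(S^R-S+c^2(KS+SK^t)\bigr)P_L\bigr\|\leq Cc^3.
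\]
\end{enumerate}
\end{lem}

\begin{proof}
The functions $q_R$ are uniformly bounded. By Lemma~\ref{lem-far}, we can choose $c_0$ independently of $V$ so that $c\norm{G_Vq_R}\leq1/2$ for large $R$. Lemma~\ref{lem-two} then gives
\begin{equation}\label{eq-Born}
\begin{split}
S^R-S={}&-2\pi ic\,(X_V^+)^*q_RX_V^-\\
&+2\pi ic^2\,(X_V^+)^*q_R(1+cG_Vq_R)^{-1}G_Vq_RX_V^-.
\end{split}
\end{equation}
This proves (i).

For all choices of the signs $\sigma,\sigma'$, we claim that
\begin{equation}\label{eq-first}
\jap{Y_\sigma h,\,q_RY_{\sigma'}g}=o(1).
\end{equation}
The left side is a sum of oscillatory integrals with phases $R(\pm k_0\varphi_j+nk|y|)$, where $n=0,\pm2$. The component of $\nabla(\pm k_0\varphi_j+nk|y|)$ orthogonal to $y$ has length $k_0(1-(e_j\cdot\hat y)^2)^{1/2}$, which is positive on the support of $w_j$. So \eqref{eq-first} follows by integration by parts for smooth $g,h$, and by density in general.

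Since $\norm{(S-1)(1-P_L)}\to0$ as $L\to\infty$, uniformly on $I$, \eqref{eq-first} implies $(S-1)Y_-^*q_RY_{\sigma}g=o(1)$. Together with Lemma~\ref{lem-far}, we obtain
\begin{gather}
\jap{X_V^+h,\,q_RX_V^-g}=o(1),\label{eq-a}\\
G_Vq_RX_V^-g=G_0q_R(Y_+Sg+Y_-g)+o(1).\label{eq-b}
\end{gather}
The function $q_RY_\sigma g$ is a sum of terms with phases $\sigma R\psi_{j,\pm}$, where $\psi_{j,\pm}=k|y|\pm k_0\varphi_j$. A direct computation gives
\begin{equation}\label{eq-eikonal}
\tfrac12\bigl(|\nabla\psi_{j,\pm}|^2-k^2\bigr)=k_0(k_0\mp k)(1-e_j\cdot\hat y).
\end{equation}

(ii) If $|\la-\la_0|\geq\delta$, then \eqref{eq-eikonal} is bounded away from zero on the support of $w_j$. By Lemma~\ref{lem-res}(i) and density, the right side of \eqref{eq-b} is $o(1)$. Now \eqref{eq-Born} and \eqref{eq-a} give $\jap{h,(S^R-S)g}=o(1)$. Taking $h=Sg$ and using unitarity, we find
\[
\norm{(S^R-S)g}^2=-2\operatorname{Re}\jap{Sg,(S^R-S)g}=o(1).
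\]

(iii) Let $k=k_0$. Then $\psi_{j,+}=k_0e_j\cdot y$, and
\[
q_RY_+g=k_0\gamma\sum_j\bigl(e^{ik_0Re_j\cdot y}\,w_j\tilde g+e^{iR\psi_{j,-}}\,\overline{w_j}\,\tilde g\bigr).
\]
The function $q_RY_-g$ is the complex conjugate of $q_RY_+Jg$. We compute the limit of $\jap{q_RY_\sigma h,G_0q_RY_{\sigma'}g}$, and by density we may take $g,h$ smooth.

By \eqref{eq-eikonal} and Lemma~\ref{lem-res}(i), the terms containing $\psi_{j,-}$ in either factor tend to zero. The remaining terms are modulated plane waves with directions $\pm e_j$, and we apply Lemma~\ref{lem-res}(ii) to them. By the Riemann--Lebesgue lemma, two such waves contribute only if their directions coincide. The directions $\pm e_j$ are all distinct, so the limit is zero if $\sigma\neq\sigma'$. Since $k_0|\gamma|^2=(2\pi)^{-1}$, we also get
\[
\jap{q_RY_+h,G_0q_RY_+g}\to\frac{i}{2\pi}\jap{h,Kg}.
\]
The kernel of $G_0$ is symmetric, and therefore
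\[
\jap{q_RY_-h,G_0q_RY_-g}=\jap{q_RY_+Jg,G_0q_RY_+Jh}\to\frac{i}{2\pi}\jap{Jg,KJh}=\frac{i}{2\pi}\jap{h,K^tg}.
\]
In view of \eqref{eq-X} and \eqref{eq-b}, this shows that
\[
2\pi i\,(X_V^+)^*q_RG_Vq_RX_V^-\to-(KS+SK^t)\quad\text{weakly}.
\]
Replacing $(1+cG_Vq_R)^{-1}$ by $1$ in \eqref{eq-Born} causes an error $O(c^3)$ in norm, with a constant independent of $V$. Since $P_L$ has finite rank, (iii) follows from this and \eqref{eq-a}.
\end{proof}

The real part of $K$ is nonnegative, and it measures the flux lost to the plane waves. The next lemma shows that this loss can be made negligible on $\Ran P_L$, while the imaginary part remains arbitrary.

\begin{lem}\label{lem-cone}
Let $B=P_LBP_L$ be self-adjoint, and let $\eta>0$. Then there is a grating such that $\norm{P_L(K+iB)}\leq\eta$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the closure in $\mathcal B(\hh)$ of the set of finite sums of operators $K(e,w)$, for the topology given by the seminorms $Z\mapsto\norm{P_MZ}$, $M\geq0$. It is a convex cone, because $K(e,tw)=t^2K(e,w)$ for real $t$. It has two invariance properties.

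First, let $\rho\in O(d)$ act on $\hh$ in the natural way. Then $\rho K(e,w)\rho^{-1}=K(\rho e,w\circ\rho^{-1})$. This is continuous in $\rho$ for the above topology, since $P_M$ has finite rank and commutes with $\rho$. Hence $\mathcal C$ contains the average of $K(e,w)$ over $O(d)$. Moreover, by rotating its terms slightly, we can approximate any finite sum by the operator of a grating. It therefore suffices to prove $-iB\in\mathcal C$.

Second, let $p$ be a polynomial on $S^{d-1}$, regarded as a multiplication operator. Then $pK(e,w)\bar p=K(e,w\,\bar p(\hat y))$ and $P_Mp=P_Mp\,P_{M+\deg p}$. Hence $p\,\mathcal C\,\bar p\subset\mathcal C$.

Now $pP_0\bar p=|S^{d-1}|^{-1}\jap{p,\cdot}\,p$, and $B$ is a real linear combination of such operators. So it remains to prove that $\pm iP_0\in\mathcal C$.

We fix $e$ and a real function $0\neq w_0\in C_0^\infty(\re^d\setminus\re e)$, and take
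\[
w(y)=|y|^{(d-1)/2}w_0(y)\,e^{i\tau e\cdot y},\qquad\tau\in\re.
\]
By Schur's lemma, the average of $K(e,w)$ over $O(d)$ acts on each $\hh_\ell$ as a scalar $v_\ell(\tau)$. This scalar is the normalized trace of the compression of $K(e,w)$ to $\hh_\ell$. By \eqref{eq-K} and the addition theorem for spherical harmonics,
\begin{gather*}
v_\ell(\tau)=\int_0^\infty e^{-i\tau s}m_\ell(s)\,ds,\\
m_\ell(s)=\int w_0(y)\,w_0(y-se)\,z_\ell\Bigl(\hat y\cdot\frac{y-se}{|y-se|}\Bigr)dy,
\end{gather*}
where $z_\ell$ is a real polynomial of degree exactly $\ell$. The function $m_\ell\in C_0^\infty(\re)$ is real and even. Hence $\operatorname{Re}v_\ell(\tau)$ is even and rapidly decreasing, and $\operatorname{Im}v_\ell(\tau)$ is odd.

Fix $M$. We show that the closed convex cone in $\co^{M+1}$ generated by the vectors $(v_\ell(\tau))_{\ell\leq M}$, $\tau\in\re$, contains $i\re^{M+1}$. As $M$ is arbitrary, this gives $\pm iP_0\in\mathcal C$.

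If the claim fails, the separation theorem provides $a,b\in\re^{M+1}$, with $b\neq0$, such that
\[
\sum_\ell\bigl(a_\ell\operatorname{Re}v_\ell(\tau)+b_\ell\operatorname{Im}v_\ell(\tau)\bigr)\geq0\quad\text{for all }\tau\in\re.
\]
We use this for both $\tau$ and $-\tau$. With $m=\sum b_\ell m_\ell$, it follows that
\begin{equation}\label{eq-sine}
\int_0^\infty\sin(\tau s)\,m(s)\,ds=O(\tau^{-\infty})\quad\text{as }\tau\to\infty.
\end{equation}
On the other hand, the polynomial $\sum b_\ell z_\ell(t)$ is not identically zero. So it equals $\beta(1-t)^n+O(|1-t|^{n+1})$ near $t=1$, for some $n\geq0$ and $\beta\neq0$. On the support of $w_0$ we have
\[
1-\hat y\cdot\frac{y-se}{|y-se|}=\frac{1-(e\cdot\hat y)^2}{2|y|^2}\,s^2+O(|s|^3),
\]
and the coefficient of $s^2$ is positive. Thus $m(s)=\beta's^{2n}+O(|s|^{2n+1})$ with $\beta'\neq0$. By integration by parts, the left side of \eqref{eq-sine} equals
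\[
(-1)^n(2n)!\,\beta'\tau^{-2n-1}+O(\tau^{-2n-2}).
\]
This is a contradiction.
\end{proof}

\section{Scattering matrix close to a prescribed operator}\label{sec-approx}

We now combine finitely many gratings. To pass to a limit later, we must control the other energies as well. We first choose a path along which to move.

\begin{lem}\label{lem-path}
Let $S$ and $U$ be reciprocal unitary operators. There is a bounded self-adjoint operator $B$ such that $\Gamma(s)=e^{isB}Se^{isB^t}$ satisfies $\Gamma(1)=U$ and
\[
\norm{\Gamma(s)-S}_*\leq\norm{U-S}_*,\qquad0\leq s\leq1.
\]
\end{lem}

\begin{proof}
Let $B=\frac12\arg(US^*)$, where $\arg$ takes values in $(-\pi,\pi]$. We have $(US^*)^t=S^*U=S^*(US^*)S$, and transposition commutes with the Borel functional calculus. Hence $B^t=S^*BS$, so that $\Gamma(s)=e^{2isB}S$ and $\Gamma(1)=U$. Since $|e^{is\theta}-1|\leq|e^{i\theta}-1|$ for $|\theta|\leq\pi$, we get $\norm{(\Gamma(s)-S)g}\leq\norm{(U-S)g}$ for every $g$.
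\end{proof}

\begin{prop}\label{prop}
Let $V\in C_0^\infty(\re^d;\re)$, and let $U$ be a reciprocal unitary operator. Let $I\subset(0,\infty)$ be a compact interval, $\la_0\in I$, $\mathcal F\subset\mathcal H$ a finite set, and $\e>0$. Then there is a real $Q\in C_0^\infty(\{|x|>1/\e\})$ with the following properties.
\begin{enumerate}
\item[(i)] $|\pa_x^\alpha Q(x)|\leq\e\jap{x}^{-1}$ for $|\alpha|\leq1/\e$.
\item[(ii)] $\norm{S_{V+Q}(\la_0)-U}_*\leq\e$.
\item[(iii)] For $\la\in I$,
\[
\norm{S_{V+Q}(\la)-S_V(\la)}_*\leq
\begin{cases}\e&\text{if }|\la-\la_0|\geq\e,\\
\e+\norm{S_V(\la_0)-U}_*&\text{otherwise}.\end{cases}
\]
\item[(iv)] $\norm{(e^{it(H_0+V+Q)}-e^{it(H_0+V)})e^{-itH_0}f}\leq\e$ for all $f\in\mathcal F$ and $t\in\re$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta=\e/5$, and let $B$ and $\Gamma$ be given by Lemma~\ref{lem-path} for $S=S_V(\la_0)$.

\emph{Choice of the grating.} For a unitary operator $Z$ we have
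\[
\norm{(Z-\Gamma(s))g_n}^2=2\operatorname{Re}\jap{\Gamma(s)g_n,(\Gamma(s)-Z)g_n},
\]
and the set $\{\Gamma(s)g_n\mid0\leq s\leq1\}$ is compact for each $n$. So there are $L_0$ and $\eta_0>0$ such that, for all unitary $Z$ and all $s\in[0,1]$,
\begin{equation}\label{eq-ws}
\norm{P_{L_0}(Z-\Gamma(s))P_{L_0}}\leq2\eta_0\quad\Longrightarrow\quad\norm{Z-\Gamma(s)}_*\leq\eta.
\end{equation}
Let $B_L=P_LBP_L$ and $\Gamma_L(s)=e^{isB_L}Se^{isB_L^t}$. As $L\to\infty$, $\Gamma_L(s)\to\Gamma(s)$ strongly, uniformly for $s\in[0,1]$. We fix $L\geq L_0$ such that
\begin{equation}\label{eq-trunc}
\norm{(\Gamma_L(s)-\Gamma(s))P_{L_0}}\leq\eta_0,\qquad0\leq s\leq1.
\end{equation}
By Lemma~\ref{lem-cone}, there is a grating with
\begin{equation}\label{eq-KB}
\norm{P_L(K+iB_L)}=\norm{(K^t+iB_L^t)P_L}\leq\eta_0/4.
\end{equation}

\emph{Choice of the radii.} Let $N$ be a large integer, and $c=N^{-1/2}$. The constants in Lemma~\ref{lem-step} do not depend on the background potential. So we can fix $N$ before the radii, and we require $c\leq c_0$ and $Cc\leq\eta$. We set
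\[
V^{(0)}=V,\qquad V^{(j+1)}=V^{(j)}+cQ_{R_j},\qquad S_j=S_{V^{(j)}},\qquad Q=V^{(N)}-V.
\]
Once $V^{(j)}$ is defined, we choose $\delta_j\in(0,\e)$, with $\delta_j\leq\delta_{j-1}$ if $j\geq1$, such that
\begin{equation}\label{eq-cont}
\norm{S_j(\la)-S_j(\la_0)}\leq\eta\quad\text{for }\la\in I,\ |\la-\la_0|\leq\delta_j.
\end{equation}
If $j<N$, we then take $R_j$ so large that the following conditions hold.
\begin{enumerate}
\item[(a)] The support of $Q_{R_j}$ lies in $\{|x|>1/\e\}$ and is disjoint from the previous supports.
\item[(b)] The estimates (i) and (iii) of Lemma~\ref{lem-step} hold with background $V^{(j)}$.
\item[(c)] $\norm{S_{j+1}(\la)-S_j(\la)}_*\leq\eta/N$ for $\la\in I$ with $|\la-\la_0|\geq\delta_j$.
\item[(d)] $\norm{(e^{it(H_0+V^{(j+1)})}-e^{it(H_0+V^{(j)})})e^{-itH_0}f}\leq\e/N$ for $f\in\mathcal F$, $t\in\re$.
\end{enumerate}
Conditions (c) and (d) can be met by Lemma~\ref{lem-step}(ii) and Lemma~\ref{lem-wave}. Assertion (iv) follows from (d). For large $N$, assertion (i) follows from (a) and \eqref{eq-size}.

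\emph{The energy $\la_0$.} Let $M_j=P_LS_j(\la_0)P_L$. By (b) and \eqref{eq-KB},
\[
\norm{M_{j+1}-M_j-ic^2(B_LM_j+M_jB_L^t)}\leq c^2\eta_0/2+Cc^3.
\]
We have $\norm{M_j}\leq1$ and $\norm{B_L}\leq\norm{B}$. Hence, if $N$ was chosen large enough,
\[
\norm{M_{j+1}-e^{iB_L/N}M_j\,e^{iB_L^t/N}}\leq\eta_0/N.
\]
Since $P_L$ commutes with $B_L$ and $B_L^t$, summation gives $\norm{M_j-P_L\Gamma_L(j/N)P_L}\leq\eta_0$. By \eqref{eq-trunc} and \eqref{eq-ws}, we conclude that
\begin{equation}\label{eq-track}
\norm{S_j(\la_0)-\Gamma(j/N)}_*\leq\eta,\qquad0\leq j\leq N.
\end{equation}
The case $j=N$ gives (ii).

\emph{The other energies.} Let $\la\in I$. If $|\la-\la_0|>\delta_0$, then $\norm{S_N(\la)-S_0(\la)}_*\leq\eta$ by (c). This covers the case $|\la-\la_0|\geq\e$.

Otherwise, let $j\leq N$ be the largest index with $|\la-\la_0|\leq\delta_j$. The step from $j$ to $j+1$, if there is one, changes $S_j(\la)$ by at most $Cc\leq\eta$. All later steps are covered by (c). Thus $\norm{S_N(\la)-S_j(\la)}_*\leq2\eta$. By \eqref{eq-cont} for the indices $j$ and $0$, \eqref{eq-track} and Lemma~\ref{lem-path},
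\[
\norm{S_j(\la)-S_0(\la)}_*\leq3\eta+\norm{\Gamma(j/N)-S}_*\leq3\eta+\norm{U-S}_*.
\]
This proves (iii).
\end{proof}

\section{Scattering matrix with prescribed values}\label{sec-limit}

Both theorems are proved by applying Proposition~\ref{prop} infinitely many times. We fix a dense sequence $\{f_n\}$ in $\mathcal H$, and start from $V_1\in C_0^\infty(\re^d;\re)$. We write $H_n=H_0+V_n$, and denote the wave operators and the scattering matrix of $H_n$ by $W_\pm^n$ and $S_n$.

We obtain $V_{n+1}=V_n+Q_n$ from Proposition~\ref{prop}, applied with a target operator, an energy $\mu_n$, an interval $I_n\ni\mu_n$, a number $\e_n\leq2^{-n}$, and the finite set
\[
\mathcal F_n=\mathcal F_{n-1}\cup\{f_n\}\cup\bigl\{(W_\pm^n)^*f_i\bigm|i\leq n\bigr\},\qquad\mathcal F_0=\emptyset.
\]
The intervals $I_n$ are chosen to increase to $(0,\infty)$. We set $V=\lim V_n$.

\begin{lem}\label{lem-limit}
Suppose that $S_n(\la)$ converges in $\norm{\cdot}_*$, locally uniformly in $\la>0$. Then $V$ is admissible, and $S_V(\la)=\lim S_n(\la)$ for every $\la>0$.
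\end{lem}

\begin{proof}
By Proposition~\ref{prop}(i), $|\pa_x^\alpha(V-V_n)|\leq2^{1-n}\jap{x}^{-1}$ for $|\alpha|\leq2^n$. Since $V_n$ has compact support, (A1) follows. We also have $\norm{H-H_n}\to0$.

By Proposition~\ref{prop}(iv),
\begin{equation}\label{eq-unif}
\sup_{t\in\re}\norm{(e^{itH}-e^{itH_n})e^{-itH_0}f}\leq2^{1-n},\qquad f\in\mathcal F_n.
\end{equation}
The sets $\mathcal F_n$ increase, and their union is dense. Hence $W_\pm$ exist, and $W_\pm^n\to W_\pm$ strongly. The range of $W_\pm$ is a closed subspace of $E_{(0,\infty)}(H)\mathcal H$ which reduces $H$.

Let $E_n=E_{(0,\infty)}(H_n)=W_\pm^n(W_\pm^n)^*$. We apply \eqref{eq-unif} to $f=(W_\pm^n)^*f_i$, and find that the distance from $E_nf_i$ to $\Ran W_\pm$ tends to zero. For $\chi\in C_0^\infty((0,\infty))$, the same is then true of $\chi(H)E_nf_i$. Now $\chi(H_n)\to\chi(H)$ in norm and $\chi(H_n)E_n=\chi(H_n)$, so $\chi(H)E_nf_i\to\chi(H)f_i$. Therefore $\chi(H)f_i\in\Ran W_\pm$ for all $\chi$ and $i$. This proves (A2).

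The limit $S(\la)$ of $S_n(\la)$ is a reciprocal isometry, and it is strongly continuous in $\la$. Its adjoint $JS(\la)J$ is also an isometry, so $S(\la)$ is unitary. Finally, $(W_+^n)^*W_-^n\to W_+^*W_-$ weakly. By dominated convergence, $W_+^*W_-$ is given by the family $S(\la)$. This proves (A3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume $\e\leq1$. Let $\{\mu_n\}$ be a sequence in $\Lambda$ which takes every value infinitely often. At step $n$ we use the target $U_{\mu_n}$ and $\e_n=2^{-n}\e$. Then $V=V_1$ for $|x|\leq1/\e$, and $|V-V_1|\leq\e\jap{x}^{-1}$.

Let $I$ and $I'$ be compact intervals in $(0,\infty)$, with $I$ contained in the interior of $I'$. We set
\[
d_n=\sup_{\la\in I}\norm{S_{n+1}(\la)-S_n(\la)}_*,
\]
and show that $\sum d_n<\infty$. If $n$ is large and $\mu_n\notin I'$, then $d_n\leq\e_n$ by Proposition~\ref{prop}(iii).

The set $\Lambda\cap I'$ is finite. Let $\mu$ be one of its points, and let $p<n$ be consecutive indices at which the sequence takes the value $\mu$. If $p$ is large, then $I'\subset I_p$, and all other points of $\Lambda$ are at distance at least $\e_p$ from $\mu$. By Proposition~\ref{prop}(ii) and (iii),
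\[
\norm{S_n(\mu)-U_\mu}_*\leq\e_p+\dots+\e_{n-1},\qquad\text{and hence}\quad d_n\leq2\e_p.
\]
Each $p$ occurs for at most one $n$, so $\sum d_n<\infty$. Thus Lemma~\ref{lem-limit} applies. For $\mu\in\Lambda$ we have $\norm{S_{n+1}(\mu)-U_\mu}_*\leq\e_n$ for infinitely many $n$. Hence $S_V(\mu)=U_\mu$.
\end{proof}

For Theorem~\ref{thm-universal}, we need a compact set of representatives of all the unitary equivalence classes.

\begin{lem}\label{lem-compact}
There is a strongly compact set $\mathcal U$ of reciprocal unitary operators on $\hh$ such that every unitary operator on a separable infinite dimensional Hilbert space is unitarily equivalent to an element of $\mathcal U$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the set of operators $M$ on $\hh$ with $\norm{M}\leq\pi$ whose matrix in the basis $\{g_n\}$ is real, symmetric, and satisfies $M_{ij}=0$ for $i>2j$. On $\mathcal M$, convergence of the entries implies strong convergence. So $\mathcal M$ is strongly compact, and so is $\mathcal U=\{e^{iM}\mid M\in\mathcal M\}$. The elements of $\mathcal U$ are reciprocal, since $M^t=M$.

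By the spectral theorem, a given unitary operator is equivalent to $e^{iM}$, where $M$ is multiplication by a real function with $|M|\leq\pi$ on a separable $L^2$-space. Let $\{u_j\}$ be a dense sequence of real functions in this space. We choose real orthonormal functions $b_1,b_2,\dots$ inductively, so that
\[
u_j\in\operatorname{span}(b_1,\dots,b_{2j-1}),\qquad Mb_j\in\operatorname{span}(b_1,\dots,b_{2j}).
\]
They form a basis, and the matrix of $M$ in this basis is that of an element of $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-universal}]
We construct $V$ with $\mathcal U\subset S_V([a,b])$. All distances are measured in $\norm{\cdot}_*$. We take $V_1=0$ and $I_n\supset[a,b]$, and we group the steps into rounds $m=0,1,2,\dots$. We arrange that, at the beginning of round $m$, the current scattering matrix $S$ satisfies
\begin{equation}\label{eq-round}
\operatorname{dist}\bigl(U,S([a,b])\bigr)<2^{2-m}\quad\text{for all }U\in\mathcal U.
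\end{equation}
This is trivial for $m=0$.

Suppose \eqref{eq-round} holds, and let $U_1,\dots,U_r\in\mathcal U$ be a $2^{-m}$-net of $\mathcal U$. By the continuity of $S$, there are \emph{distinct} points $\nu_1,\dots,\nu_r\in[a,b]$ with $\norm{S(\nu_i)-U_i}_*<2^{2-m}$. Round $m$ consists of $r$ steps, with energies $\nu_i$ and targets $U_i$. In these steps we take $\e_n$ smaller than $2^{-m}/r$, and smaller than half of the least distance between the $\nu_i$.

By Proposition~\ref{prop}(ii) and (iii), at the end of the round the scattering matrix at $\nu_i$ is at distance less than $2^{-m}$ from $U_i$. This gives \eqref{eq-round} for $m+1$.

Now let $\la$ belong to the interval $I_n$ of the first step of the round. The second case of Proposition~\ref{prop}(iii) occurs for at most one step of the round, and in that step the last term is at most $2^{2-m}+2^{-m}$. So the changes of $S(\la)$ during the round add up to at most $2^{3-m}$. These bounds are summable, and Lemma~\ref{lem-limit} applies.

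The convergence is uniform on $[a,b]$, so \eqref{eq-round} shows that every $U\in\mathcal U$ lies in the closure of $S_V([a,b])$. This set is compact by (A3), and hence it contains $\mathcal U$. The theorem now follows from Lemma~\ref{lem-compact}.
\end{proof}

\appendix

\section{Free resolvent on oscillating functions}\label{app-res}

Let $r(\kappa)=(H_0-\kappa^2/2-i0)^{-1}$. We use the classical high energy estimate (\cite{Ag}; \cite{Y3}, Chapter~7)
\begin{equation}\label{eq-Agmon}
\norm{\jap{y}^{-1}r(\kappa)\jap{y}^{-1}}\leq C\kappa^{-1},\qquad\kappa\geq1.
\end{equation}
By scaling, $G_0$ is the compression of $R\,r(kR)$ to $L^2(A)$. The following asymptotics are standard, and we include the short proofs.

\begin{lem}\label{lem-res}
Let $F$ be smooth and supported in $A$.
\begin{enumerate}
\item[(i)] Let $\psi$ be real and smooth, and suppose that $m=\frac12(|\nabla\psi|^2-k^2)$ does not vanish on the support of $F$. Then $G_0(e^{iR\psi}F)$ and $G_0^*(e^{iR\psi}F)$ are $O(R^{-1})$ in $L^2(A)$. This is uniform for $\la\in I$, provided that $|m|^{-1}$ and the derivatives of $\psi$ are uniformly bounded on the support of $F$.
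\item[(ii)] For fixed $k>0$ and $e\in S^{d-1}$,
\[
e^{-ikRe\cdot y}\,G_0(e^{ikRe\cdot y}F)\to\frac{i}{k}\int_0^\infty F(y-se)\,ds\quad\text{in }L^2(A).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have
\[
\bigl(H_0-\tfrac12k^2R^2\bigr)(e^{iR\psi}F/m)=R^2e^{iR\psi}F+O(R),
\]
with a remainder supported in $A$. We apply $R^{-1}r(kR)$ or $R^{-1}r(kR)^*$ to both sides, and use \eqref{eq-Agmon}.

(ii) Let $\kappa=kR$ and $D=-i\nabla$. Suppose first that $F$ is instead a function with $\hat F\in C_0^\infty(\re^d)$. Then
\[
e^{-i\kappa e\cdot y}\,\kappa\,r(\kappa)\,e^{i\kappa e\cdot y}F=i\int_0^\infty e^{-is(e\cdot D+D^2/2\kappa)}F\,ds.
\]
For large $\kappa$, the integrand is $O(\jap{s}^{-2})$ on $A$, uniformly in $\kappa$, by the non-stationary phase method. So the right side converges in $L^2(A)$ to $i\int_0^\infty F(y-se)\,ds$. By \eqref{eq-Agmon}, the operators on the left are uniformly bounded from $\jap{y}^{-1}L^2(\re^d)$ to $L^2(A)$. The limit operator is bounded between the same spaces. The assertion follows by density.
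\end{proof}

\section{Wave operators with an oscillating perturbation}\label{app-wave}

\begin{lem}\label{lem-wave}
Let $V\in C_0^\infty(\re^d;\re)$ and $c\in\re$, and let $Q_R$ be the potential of a grating. Write $H=H_0+V$ and $H^R=H+cQ_R$. Then, for every $f\in\mathcal H$,
\[
\sup_{t\in\re}\norm{(e^{itH^R}-e^{itH})e^{-itH_0}f}\to0\quad\text{as }R\to\infty.
\]
\end{lem}

\begin{proof}
By density, we may assume that $\hat f\in C_0^\infty(\{\xi\mid|\xi|\neq0,k_0\})$. By complex conjugation, it suffices to consider $t\geq0$. Let
\[
u(t,x)=(it)^{-d/2}e^{i|x|^2/2t}\hat f(x/t).
\]
Then $\norm{u(t)-e^{-itH_0}f}=O(t^{-1})$ and $\norm{(i\pa_t-H_0)u(t)}=O(t^{-2})$. Moreover, $Vu(t)=0$ for $t\geq T_0$, with some $T_0\geq1$.

We write $Q_R=\sum_{j,\pm}Q_{j,\pm}$, where $Q_{j,\pm}$ is the term containing $e^{\pm ik_0\varphi_j(x)}$. The function $Q_{j,\pm}u$ has the phase $\Theta=|x|^2/2t\pm k_0\varphi_j(x)$, and on its support both $t$ and $|x|$ are comparable to $R$. The quantity
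\[
m_{j,\pm}=\pa_t\Theta+\tfrac12|\nabla\Theta|^2=k_0\bigl(k_0\mp|x|/t\bigr)(1-e_j\cdot\hat x)
\]
is bounded away from zero there. We set
\[
z=-\sum_{j,\pm}m_{j,\pm}^{-1}\,Q_{j,\pm}u.
\]
The amplitude of each term is $R^{-1-d/2}$ times a fixed smooth compactly supported function of $(t/R,x/R)$. Hence
\[
\norm{z(t)}=O(R^{-1}),\qquad\norm{(i\pa_t-H_0)z-Q_Ru}+\norm{Q_Rz}=O(R^{-2}),
\]
and these functions vanish unless $t$ is comparable to $R$. Also $Vz=0$ for large $R$. Consequently, for $t\geq T_0$ and large $R$,
\[
\norm{(i\pa_t-H^R)(u+cz)}\leq Ct^{-2},\qquad\norm{u+cz-e^{-itH_0}f}\leq Ct^{-1},
\]
with $C$ independent of $R$. Integrating the first estimate, we obtain
\[
\norm{e^{itH^R}e^{-itH_0}f-e^{iTH^R}e^{-iTH_0}f}\leq C/T,\qquad t\geq T\geq T_0.
\]
The same holds with $H$ in place of $H^R$, by taking $c=0$. For $0\leq t\leq T$, Duhamel's formula gives $\norm{e^{itH^R}-e^{itH}}\leq CT/R$. The supremum over $t\geq0$ is therefore at most $C(T^{-1}+TR^{-1})$, and we take $T=R^{1/2}$.
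\end{proof}

\end{document}
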